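\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cE{{\mathcal E}}
\def\cW{{\mathcal W}}
\def\fX{{\mathfrak X}}
\def\MDS{{\rm MDS}}
\def\reg{{\rm reg}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\title[Iteration of Cox rings and Calabi-Yau type]{The length of the iteration of Cox rings\\ for Calabi-Yau type varieties}
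\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that iteration of Cox rings terminates for Mori Dream Spaces that are of Calabi-Yau type or log canonical quasicones, and that the maximal number of steps in dimension $n$ is $(5+o(1))\log_9 n$. This follows from a structure theorem for finite groups of birational selfmaps, which applies in particular to Calabi-Yau varieties of odd dimension.
\end{abstract}

\maketitle

\section*{Introduction}

A normal complex variety $X$ is a \emph{Mori Dream Space} ($\MDS$) if both its class group $\Cl(X)$ and its $\Cl(X)$-graded Cox ring are finitely generated. The spectrum $X^{(1)}$ of the Cox ring is again a normal variety. If it is an $\MDS$, it has a Cox ring with spectrum $X^{(2)}$, and so on. This \emph{iteration of Cox rings}, introduced in~\cite{ABHW}, stops at the first index $i$ for which $X^{(i)}$ is factorial or is not an $\MDS$. We call this index the \emph{length} $\len(X)$, and put $\len(X)=\infty$ if there is none. The last ring is the \emph{master Cox ring}.

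Braun~\cite[Thm.~3]{Br} proved that the length is finite for varieties of Fano type and klt quasicones, and asked about other $\MDS$~\cite[Question~1]{Br}. Braun and Moraga~\cite[Thm.~4.16]{BM} then bounded the length in the Fano type case by a function of the dimension. Their bound involves a Jordan constant coming from boundedness of Fano varieties and is not explicit.

The next class to consider is that of varieties of \emph{Calabi-Yau type}, which among projective $\MDS$ are characterized by log canonical Cox rings~\cite{KO}. If such an $X$ is itself klt, then $\pi_1(X_\reg)$ is virtually abelian by recent work of Fu, Guo, Song and Wang~\cite{FGSW} and of Braun and Figueroa~\cite{BF}. One can deduce that $\len(X)$ is finite in that case, but no bound follows. We treat the whole log canonical range, and determine the growth of the length.

\begin{introthm}
\label{thm:main}
Let $X$ be an $\MDS$ of dimension $n\geq 2$ that is of Calabi-Yau type or a log canonical quasicone. Then $X$ has finite iteration of Cox rings, and
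$$
\len(X)\ \leq\ 5\log_9 n+15\log_9\log n+C
$$
with an absolute constant $C$. If $X$ has a torus action of complexity $c$, then $n$ may be replaced by $\max(c,2)$.
\end{introthm}

In this generality the master Cox ring need not be factorial, see Example~\ref{ex:kummer}. The leading term of the bound is optimal, even for varieties with trivial canonical class up to torsion.

\begin{introthm}
\label{thm:sharp}
For every $n\geq 7$ there is a projective klt $\MDS$ $X$ of dimension $n$ with $K_X\sim_\QQ 0$, factorial master Cox ring, and $\len(X)\geq 5\log_9 n-6$.
\end{introthm}

So the maximal length in dimension $n$ is $(5+o(1))\log_9 n$. We do not know whether the second term in Theorem~\ref{thm:main} can be removed.

As in~\cite{Br,BM}, a long iteration produces a finite Galois cover whose group $G$ has large derived length $\dl(G)$. Theorem~\ref{thm:main} thus comes down to the following statement.

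\begin{introthm}
\label{thm:groups}
Let $n\geq 2$, and let $W$ be a variety of dimension at most $n$ whose maximal rationally connected (MRC) quotient has numerical Kodaira dimension zero. Let $G\subseteq\Bir(W)$ be finite. Then every elementary abelian subquotient of $G$ has rank at most $Cn\log^2 n$. If $G$ is solvable, then
$$
\dl(G)\ \leq\ 5\log_9 n+15\log_9\log n+C .
$$
Here $C$ is an absolute constant.
\end{introthm}

Koll\'ar and Zhuang~\cite{KZ}, building on Haution~\cite{Hau}, bound the rank of abelian groups acting on varieties with $\chi(\OO)\neq 0$. They point out two limitations of their method: it does not extend to nonabelian groups, and it says nothing about Calabi-Yau varieties of odd dimension, where $\chi(\OO)=0$. We deal with the first in Section~\ref{sec:tame}, by bounding character degrees. For the second, we choose an equivariant fibration whose leaves are minimal among those of small canonical volume. On such a leaf we find either a small nonzero Euler characteristic or a continuous family of symmetries, unless the group is small, see Proposition~\ref{prop:fibration}.

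The symmetries come from Section~\ref{sec:abelian}. Its strategy is to bound Seshadri constants on diagonal quotients of powers of a cover by reduction modulo $p$, and then to extract birational selfmaps from chains of curves. This strategy is adapted from OpenAI's treatment of cyclic index one covers in~\cite{OAI1}, see also~\cite{OAI2}. We need it for abelian covers, for varieties whose canonical class is small rather than trivial, and with constants polynomial in the dimension, so we give complete proofs. The tools of Section~\ref{sec:leaves} are variants of those in~\cite{EKL,HK,OAI1}. The constant $5/\log 9$ is the one found by Dixon~\cite{Di} and Newman~\cite{Ne} for solvable permutation and linear groups.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}
\label{sec:prelim}

For Cox rings and quasicones we follow the conventions of~\cite{Br}. A normal projective variety $X$ is of \emph{Calabi-Yau type} if there is a $\QQ$-divisor $\Delta\geq 0$ with $(X,\Delta)$ log canonical and $K_X+\Delta\sim_\QQ 0$. A \emph{log canonical quasicone} is a normal quasicone $X$ that admits a $\CC^*$-invariant $\QQ$-divisor $\Delta\geq0$ with $(X,\Delta)$ log canonical. The \emph{complexity} of a torus action is the codimension of a general orbit. If $X$ is a klt quasicone with arbitrary boundary, then $X^{(1)}$ is a canonical quasicone~\cite[Thm.~2]{Br} of complexity at most $\dim X$. So Theorem~\ref{thm:main} covers all varieties of~\cite[Thm.~3]{Br}.

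A point is \emph{generic} if it lies on no proper subvariety defined over $k$, where $k\subseteq\CC$ is a countable algebraically closed field of definition for the data at hand. Any two generic points are conjugate under $\Aut(\CC/k)$. The \emph{locus} of a point over a field is the smallest subvariety defined over that field which contains the point.

A \emph{fibration} is a dominant rational map with irreducible general fibres. Its \emph{leaves} $F_x$ are the closures of the fibres through generic points $x$. If it is equivariant for a finite group, its \emph{kernel} is the subgroup acting trivially on the base. The kernel is the stabilizer of each leaf and acts faithfully on it. Canonical divisors of subvarieties are always taken on smooth projective equivariant models.

Let a finite group $N$ act faithfully on a normal projective variety $V$ of dimension $d$. For a $\QQ$-Cartier divisor $D$ with invariant class, let $\gamma_N(D)$ be the supremum of all $t$ such that some effective $D'\sim_\QQ D$ has multiplicity at least $t$ at every point of a generic orbit. By averaging, it suffices to consider divisors of invariant sections. If $L$ is ample with invariant class, it descends to $V/N$ as a $\QQ$-divisor, and $\eps_N(L)$ denotes its Seshadri constant at a generic point of $V/N$. We use the same notation for birational pullbacks of $L$, and omit $N$ if it is trivial.

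An $e$-dimensional subvariety of $V/N$ through a generic point has degree at least $\eps_N(L)^e$, see~\cite[Sec.~5.1]{La}. Together with a count of conditions this gives
\begin{equation}
\label{eq:vol}
\vol(D)\leq |N|\,\gamma_N(D)^d,
\qquad
\eps_N(L)^d\leq L^d/|N|\leq\gamma_N(L)^d .
\end{equation}
If $f$ is a morphism and $L-f^*L'$ is nef, with $L'$ nef, then every curve $C\ni x$ not contracted by $f$ satisfies
\begin{equation}
\label{eq:curves}
\frac{L'\cdot f(C)}{\mult_{f(x)}f(C)}\leq\frac{L\cdot C}{\mult_xC}.
\end{equation}
In particular $\eps_N(L)\leq\eps_{N'}(L)$ for $N'\subseteq N$.

\begin{definition}
Let $V$ be smooth, projective and not uniruled, with a faithful action of $N$. An \emph{adjoint polarization} is the pullback $L$ of an invariant ample $\QQ$-divisor class under an equivariant birational morphism $V\to V_0$ onto a normal variety, such that
$$
K_V+B\sim_\QQ L+E
$$
with $B,E\geq 0$ and $E$ exceptional over $V_0$.
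\end{definition}

In this situation $K_V$ is pseudoeffective~\cite{BDPP}. Pushing forward to $V_0$ shows that, for rational $\lambda>0$,
\begin{equation}
\label{eq:adj}
K_V\cdot L^{d-1}\leq L^d,\qquad \gamma_N(K_V+\lambda L)\leq(1+\lambda)\,\gamma_N(L).
\end{equation}

Throughout, $\ell$ is a prime, $v_\ell$ is the $\ell$-adic valuation, and $O_\ell(G)$ is the largest normal $\ell$-subgroup of a finite group $G$.

\section{Fibrations with small leaves}
\label{sec:leaves}

We begin with a form of the differentiation lemma of~\cite{EKL}.

\begin{lemma}
\label{le:diff}
Let $U$ be a finite-dimensional space of sections of a line bundle on a variety $X$, all defined over $k$. Let $x,y$ be generic points, not necessarily independent, and let $a\geq 0$. If every $f\in U$ with $\mult_xf>a$ vanishes at $y$, then $\mult_yf\geq\mult_xf-a$ for all $f\in U$.
\end{lemma}

\begin{proof}
We may assume that $a$ is an integer, $f\neq0$ and $b:=\mult_xf>a$. Let $R\subseteq X\times X$ be the locus of $(x,y)$ over $k$. For $x'$ near $x$, the sections in $U$ of multiplicity at least $b$ at $x'$ form a vector bundle. So $f$ extends to a family $f(x',y')$ vanishing to order $b$ along the diagonal.

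A derivative of order less than $b-a$ in the variable $x'$ is a family in $U$ with multiplicity greater than $a$ at $x'$. It therefore vanishes at all conjugates of $(x,y)$, hence on $R$. Since $R$ dominates the second factor, the $x'$-directions span the normal space of $R$ at $(x,y)$. Thus $f(x',y')$ vanishes to order $b-a$ along $R$ near $(x,y)$. Now set $x'=x$.
\end{proof}

\begin{lemma}
\label{le:chains}
Let $X$ be projective. Let $\cS$ be an $\Aut(\CC/k)$-stable set of pairs $(Z,x)$, where $x$ is a generic point of $X$ and $Z\ni x$ is a subvariety.
\begin{enumerate}
\item There is a finest fibration over $k$ with $Z\subseteq F_x$ for all $(Z,x)\in\cS$. Every point $y\in F_x$ that is generic over $k(x)$ ends a chain $x=x_0,\dots,x_j=y$ of generic points of $X$, where $j\leq\dim F_x$ and $x_{i+1}\in Z_i$ for some $(Z_i,x_i)\in\cS$.
\item Let $F$ be a leaf and $U$ a finite-dimensional space of sections on a model of $F$, defined over the algebraic closure of the field of definition of $F$. Suppose that for all $(Z,x)\in\cS$ with $x\in F$, every $f\in U$ with $\mult_xf>a$ vanishes on $Z$. Then nonzero members of $U$ have multiplicity at most $a\dim F$ at generic points of $F$.
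\end{enumerate}
\end{lemma}

\begin{proof}
Fix a generic $x$, and write $k_x$ for the algebraic closure of $k(x)$. We construct subvarieties $\{x\}=W_0\subsetneq W_1\subsetneq\cdots$ defined over $k_x$. Let $y\in W_j$ be generic over $k_x$. It is generic in $X$, because its locus over $k$ contains $x$. If there is $(Z,y)\in\cS$ with $Z\not\subseteq W_j$, pick $z\in Z$ generic over all data so far, and let $W_{j+1}$ be its locus over $k_x$. This contains $Z$, hence $y$, hence $W_j$. If there is no such pair, we stop and call $W_j$ \emph{terminal} for $x$. By conjugation over $k_x$, every generic point of $W_j$ ends a chain of length $j\leq\dim W_j$.

Let $W$ be terminal for $x$ and of least possible dimension, and let $y\in W$ be generic over $k_x$. Consider any run of the construction for $y$. After conjugating over $k_y$, we may assume that its data are algebraically independent of $k_x$ over $k_y$. Inductively, each variety of this run lies in $W$. Indeed, the generic point chosen on it has $y$ in its locus over $k_x$, so it is generic in $W$, and the next $Z$ lies in $W$ again. By minimality, $W$ is the only terminal variety for $y$.

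Hence every generic point $x$ has exactly one terminal variety $F_x$. It is defined over $k(x)$, and $F_y=F_x$ for generic $y\in F_x$. So $x\mapsto[F_x]$ is a rational map to a Chow variety with leaves $F_x$. Any $(Z,x)\in\cS$ may be used in the first step, so $Z\subseteq F_x$. A fibration with this property contains all chains in its leaves, which proves~(1).

For (2), the points of a chain in $F$ are generic in $F$. If $\mult_xf>a\dim F$, then Lemma~\ref{le:diff}, applied along the chains, shows that $f$ vanishes on a dense subset of $F$.
\end{proof}

We call this fibration \emph{generated} by $\cS$. It is equivariant for every finite group that preserves $\cS$.

To control the canonical class of the leaves we use Kawamata's subadjunction, in the form given by~\cite[Thm.~8.6.1]{Ko07} and tie breaking. Let $Z$ be normal and projective, $\Delta\geq0$ with $K_Z+\Delta$ $\QQ$-Cartier, and $L$ ample. Let $T$ be a log canonical centre of $(Z,\Delta)$, at whose generic point $Z$ is smooth and the pair is log canonical. Then for each rational $\eta>0$ there is $\Delta_T\geq0$ on the normalization $T^\nu$ with $K_{T^\nu}+\Delta_T\sim_\QQ(K_Z+\Delta+\eta L)|_{T^\nu}$.

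\begin{lemma}
\label{le:small}
Let $L$ be an adjoint polarization of the $N$-variety $V$, where $1\leq\dim V\leq n$, and let $s>\eps_N(L)$ be rational. Then there is a subvariety $Z$ of positive dimension through a generic point of $V$ whose stabilizer $N_Z$ satisfies
$$
\gamma_{N_Z}(K_Z+L/s)\leq n(s+n+1).
$$
\end{lemma}

\begin{proof}
Starting with $Z=V_0$, we cut down subvarieties $Z\subseteq V_0$ through generic points. We maintain the conditions $\eps_{N_Z}(L|_{Z^\nu})<s$ and $K_{Z^\nu}+\Delta\sim_\QQ cL$ with $\Delta\geq0$. At the start, $c=1$. Let $e=\dim Z$ and $X=Z^\nu/N_Z$. We stop if $\gamma_{N_Z}(L|_{Z^\nu})\leq es$.

Otherwise choose $x\in X$ generic over all data so far. Let $B_j$ be the common zero set of the sections of $qL$ with multiplicity greater than $qjs$ at $x$, for all sufficiently divisible $q$. Then $B_1\subseteq\dots\subseteq B_e\neq X$, and $B_1$ contains a curve $C$ with $L\cdot C<s\mult_xC$. Choose increasing components of the $B_j$ that contain $C$. Their dimensions lie between $1$ and $e-1$, so some $T\supseteq C$ is a component of both $B_j$ and $B_{j+1}$.

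Let $y$ be a generic point of $T$. By Lemma~\ref{le:diff}, the sections defining $B_{j+1}$ have multiplicity greater than $qs$ at $y$. Hence any curve $C'$ with $L\cdot C'<s\mult_yC'$ lies in $B_{j+1}$, and so in $T$. Such curves exist, as $y$ is generic in $X$. Thus the Seshadri constant of $L|_T$ at $y$ is less than $s$.

Let $Z'$ be a component of the preimage of $T$ in $Z^\nu$ that dominates $T$. It is a component of the base locus of a subsystem of some $|qL|$ which has order at least $qs$ along $Z'$. The generic point of $Z'$ is smooth on $Z^\nu$ and lies outside $\Delta$. The log canonical threshold of the system there is at most $(e-\dim Z')/(qs)$. Adding general members to $\Delta$ and applying subadjunction, we can replace $Z$ by $Z'$. This increases $c$ by at most $(e-\dim Z')/s+\eta$, with $\eta$ arbitrarily small.

At the end, $c\leq1+n/s$ and $\gamma_{N_Z}(L|_{Z^\nu})\leq ns$. Push an effective divisor of class $K_Z+L/s$ forward to $Z^\nu$ and add $\Delta$. This shows $\gamma_{N_Z}(K_Z+L/s)\leq(c+1/s)\,ns$, as required.
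\end{proof}

\section{Large abelian covers}
\label{sec:abelian}

In this section, $L$ is an adjoint polarization of an $N$-variety $V$ of dimension $d\geq1$, and $N'\subseteq N$ is a normal subgroup with abelian quotient $A$. We put
$$
U:=V_0/N',\qquad Q_m:=U^m/A,
$$
where $A$ acts diagonally. Let $L_m$ be the ample class on $Q_m$ given by the sum of the pullbacks of $L$. Note that $Q_1=V_0/N$.

\begin{proposition}
\label{prop:frob}
If $m\geq2$ and $\gamma_N(L)<1/(8m)$, then $\eps(L_m)\leq 8m^2d\,\gamma_N(L)$.
\end{proposition}

\begin{proof}
Write $K=K_V$. Replace $L$ by $\lambda L$, for a rational $\lambda$ with $1\leq\lambda<1/(8m\gamma_N(L))$. By~\eqref{eq:adj}, we then have
$$
K\cdot L^{d-1}\leq L^d,\qquad \gamma_N(L)<\tfrac1{8m},\qquad\gamma_N(K+L)<\tfrac1{4m}.
$$
It suffices to show that these inequalities imply $\eps(L_m)\leq md$. Suppose not.

\emph{Step 1: choices in characteristic zero.}

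(a) Choose $q_0$ such that $q_0L$ comes from a line bundle on $V_0/N$ and $q_0L_m$ separates $q_0md$-jets at a generic point. Since $A^m/A$ is abelian, $H^0(Q_m,q_0L_m)$ has a basis whose pullbacks to $V^m$ are semi-invariant under $N^m$.

(b) Blow up a generic orbit $Nx$, with exceptional divisor $\Sigma$. Then $K+L-\Sigma/(4m)$ is not pseudoeffective. By~\cite{BDPP}, on a further modification there is a complete intersection curve class $\alpha$ of very ample divisors with
$$
(K+L)\cdot\alpha<\Sigma\cdot\alpha/(4m).
$$
Both $K\cdot\alpha$ and $L\cdot\alpha$ are nonnegative.

(c) By~\eqref{eq:vol}, $(2m)^dL^d<|N|/2$. So we find an ample $\QQ$-divisor $H$ near $L$ and a number $\mu$ with
$$
m(K+L)\cdot H^{d-1}<\mu H^d,\qquad \mu^dH^d<|N|/2 .
$$
Cut out a smooth flag by $d-1$ general members of $|aH|$, with $a$ large and divisible, ending in a curve $C$. By Miyaoka's theorem~\cite{Mi}, $\Omega_V|_C$ is nef. Fix a rational $\eta>0$ with $m(K+L)\cdot C+md\eta<\mu H\cdot C$. The twist of $\Omega_V|_C$ by a $\QQ$-divisor of degree $\eta$ is ample.

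(d) Choose a multiple $b$ of $q_0$ and sections $f_1,\dots,f_{|N|}$ of $bL$ with $\det(g f_i)_{g,i}\neq0$.

Spread out these data, and reduce them to an algebraically closed field of characteristic $p\gg0$, keeping the notation. Jet separation, ampleness and the nonvanishing in (d) persist. Put $q=q_0\lceil p/q_0\rceil$ and $r=p^d$. Let $\Phi$ be the Frobenius of $V$, and consider the equivariant bundle $\cE=\Phi_*\OO(qL)$ of rank $r$.

The bundle $\Phi^*\cE$ has a filtration with quotients $T^i\otimes\OO(qL)$ for $0\leq i\leq d(p-1)$, where $T^i$ is the degree $i$ part of the symmetric algebra of $\Omega_V$ modulo $p$-th powers, see~\cite{Su}. Multiplication gives
\begin{equation}
\label{eq:dual}
T^i\cong (T^{d(p-1)-i})^\vee\otimes\OO((p-1)K).
\end{equation}
It follows that $c_1(\cE)\equiv r\bigl(\frac qpL+\frac{p-1}{2p}K\bigr)$.

\emph{Step 2: we have $\dim H^0(V,\cE^{\otimes m})^N<r^m/2$.}

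By the projection formula, $\cE^{\otimes m}=\Phi_*\cW$ with $\cW=\OO(qL)\otimes(\Phi^*\cE)^{\otimes(m-1)}$. Tensor products of nef $\QQ$-twisted bundles are nef also in characteristic $p$, by~\cite{Ba}. So quotient line bundles of $\Omega_V^{\otimes e}|_C$ have degree at least $-e\eta$. By~\eqref{eq:dual}, every line subbundle of $\cW(bL)|_C$ has degree at most
$$
(mq+b)L\cdot C+mp\,K\cdot C+mdp\,\eta\ \leq\ p\mu H\cdot C .
$$
Restricting along the flag, we obtain
\begin{align*}
h^0(V,\cW(bL))&\leq\sum_{i\in\ZZ_{\geq0}^{d-1}}h^0\bigl(C,\cW(bL-|i|aH)\bigr)\\
&\leq r^{m-1}\Bigl(\frac{p\mu}a+1\Bigr)^{d-1}(p\mu H\cdot C+1)=r^m\bigl(\mu^dH^d+o(1)\bigr).
\end{align*}
By (d), the map $(w_i)\mapsto\sum f_iw_i$ embeds $|N|$ copies of $H^0(\cW)^N$ into $H^0(\cW(bL))$. The claim now follows from (c).

\emph{Step 3: a determinant.}

Products of the sections from (a) separate $qmd$-jets at some $z\in V^m$. So they generate the quotient by $\mathfrak m_z^{[p]}$, which is the fibre of $\cE^{\boxtimes m}$ at $z$. Choose $r^m$ of these products that form a basis of the fibre. Their determinant $\delta$ is a nonzero $N^m$-semi-invariant section of $\Lambda^{\boxtimes m}$, where $\Lambda=(\det\cE)^{\otimes r^{m-1}}$.

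On the small diagonal, the chosen sections restrict to elements of $H^0(\cE^{\otimes m})^N$. By Step~2, their matrix has corank greater than $r^m/2$ there. Hence
$$
\mult_{(x,\dots,x)}\delta>r^m/2 .
$$

On the other hand, by (b), a nonzero semi-invariant section of $\Lambda$ has multiplicity at $x$ at most
$$
u:=\frac{\Lambda\cdot\alpha}{\Sigma\cdot\alpha}\leq\frac qp\cdot\frac{r^m}{4m}.
$$
Thus $\delta$ has order at most $u$ along $V^{m-1}\times\{x\}$. A nonzero leading Taylor coefficient along this subvariety is a semi-invariant section of $\Lambda^{\boxtimes(m-1)}$, whose multiplicity at $(x,\dots,x)$ is at least that of $\delta$ minus $u$. By induction, $\mult_{(x,\dots,x)}\delta\leq mu<r^m/2$. This is a contradiction.
\end{proof}

\begin{proposition}
\label{prop:chunk}
Let $\beta\geq2$ be an integer with $d\leq\beta$ and
$$
\eps(L)\leq\beta,\qquad\gamma_N(L)\leq\beta\,\eps_N(L),\qquad\eps_{N'}(L)\geq\beta^{100}\gamma_N(L).
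$$
Then $U$ has a nonconstant irreducible algebraic family of birational selfmaps.
\end{proposition}

\begin{proof}
We omit $L$ from the notation and put
$$
M=\beta^{10},\qquad t=9M^2\beta\,\gamma_N,\qquad\tau=\beta^{36}\gamma_N\geq Mdt.
$$
Then $\tau\leq\beta^{37}\eps_N$ and $\eps_{N'}\geq\beta^{64}\tau$. Also $\gamma_N\leq\beta^{-99}$, so Proposition~\ref{prop:frob} gives $\eps(L_M)<t$.

For $m\leq M$, consider the fibration of $Q_m$ generated by the pointed curves $(C,z)$ with $z$ generic and $L_m\cdot C<t\mult_zC$. It is invariant under permutations of the factors. Let $\Gamma_m$ be a leaf and $h_m$ its dimension. By Lemma~\ref{le:chains}~(2) and~\eqref{eq:vol},
$$
\deg\Gamma_m\leq(h_mt)^{h_m}\leq\tau^{h_m}.
$$
By~\eqref{eq:curves}, the projection $Q_{m+1}\to Q_m$ maps leaves into leaves. The generic fibre of the first projection $Q_m\to Q_1$ is $U^{m-1}$, whose Seshadri constant is at least $\eps_{N'}>t$. So the generating curves of $Q_M$ are not contracted in $Q_1$, and $h_m\geq1$ for all $m\leq M$.

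Let the image of $\Gamma_m$ in $Q_1$ have dimension $h\leq d$, and put $j=h_m-h$. Intersecting $\Gamma_m$ with $L_1^h(L_m-L_1)^j$ gives
$$
\eps_N^{h}\,\eps_{N'}^{j}\leq\deg\Gamma_m\leq\tau^{h+j}.
$$
Thus $64j\leq37h$, so that $h_m<2d$. Moreover, $\deg\Gamma_m$ lies between $\eps_N^{h_m}$ and $\beta^{74d}\eps_N^{h_m}$.

For $m\geq2d$, the map $\Gamma_{m+1}\to\Gamma_m$ is generically finite onto its image. Otherwise the tangent space of $\Gamma_{m+1}$ would meet that of the last factor nontrivially. By symmetry it would meet all $m+1$ factors, contradicting $h_{m+1}<2d$.

So $h_m$ is nonincreasing for $2d\leq m\leq M$. If $h_{m+1}=h_m$ and $\Gamma_{m+1}\to\Gamma_m$ is not birational, then $\deg\Gamma_{m+1}\geq2\deg\Gamma_m$. If none of these maps were birational, each value of $h_m$ would therefore occur at most $1+74d\log_2\beta$ times. This would give $M\leq4\beta+148\beta^2\log_2\beta$, which is false. Fix $m$ such that $\Gamma_{m+1}\to\Gamma_m$ is birational.

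Let $\Gamma$ be a component of the preimage of $\Gamma_m$ in $U^m$. Over the locus where $A$ acts freely, $U^{m+1}\to U^m$ is the base change of $Q_{m+1}\to Q_m$. So the leaves over $\Gamma_m$ pull back to a fibration $\lambda\colon\Gamma\times U\dashrightarrow S$ whose leaves are graphs of rational maps $\Gamma\dashrightarrow U$. Then $\Gamma\times U\dashrightarrow\Gamma\times S$ is birational. Hence $\lambda_z\colon U\dashrightarrow S$ is birational for general $z\in\Gamma$, and we get the family $\lambda_{z_0}^{-1}\lambda_z$.

If this family were constant, the last coordinate would be constant along the lifted leaves. By symmetry all coordinates would be, contradicting $h_{m+1}\geq1$.
\end{proof}

\section{\texorpdfstring{Tame $\ell$-groups}{Tame l-groups}}
\label{sec:tame}

We now turn a nonzero Euler characteristic into a bound on derived length.

\begin{definition}
Let $R\geq1$ be an integer. A finite $\ell$-group $P$ is \emph{$R$-tame} if it acts on a smooth projective scheme $W$ of pure dimension at most $R$, freely on a dense open subset, and some virtual equivariant vector bundle $\xi$ satisfies $v_\ell(\chi(W,\xi))\leq R$.

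A normal $\ell$-subgroup of a finite group $G$ is \emph{$(R,a)$-tame in $G$} if it has a series of normal subgroups of $G$ with at most $a$ factors, all of them $R$-tame.
\end{definition}

Groups of order at most $\ell^R$ are $R$-tame, with $W=P$. So are $\ell$-subgroups of $\GL_R(\CC)$, with $W=\PP^R$. Tameness passes to subgroups, and the constants add under direct products.

\begin{lemma}
\label{le:tame}
Let $P$ be $R$-tame.
\begin{enumerate}
\item Every quotient $P/N$ is $2R$-tame.
\item If $P$ is elementary abelian, then $|P|\leq\ell^{3R}$.
\item A central element $\sigma$ of order $\ell$ acts nontrivially in some irreducible representation of degree at most $\ell^{4R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Decompose the virtual representation $\chi(W,\xi)$ according to the $P$-orbits of irreducible characters $\theta$ of $N$. The part over $\theta$ has dimension $t_\theta m_\theta\theta(1)$, where $t_\theta$ is the size of the orbit and $m_\theta$ the multiplicity. For some $\theta$ this number has valuation at most $R$. Then some irreducible representation $\rho$ of $P$ over $\theta$ has degree at most $\ell^R$. Let $e$ be the multiplicity of $\theta$ in $\rho$. The $N$-invariant part of $\chi(W,\xi\otimes\rho^\vee)$ has dimension $e\,t_\theta m_\theta$, of valuation at most $2R$.

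Take an equivariant resolution $W'$ of $W/N$. After blowing up $W$, we have a morphism $f\colon W\to W'$. The class $(Rf_*(\xi\otimes\rho^\vee))^N$ on $W'$ has the required property.

(2) As $P$ is abelian, the generic stalks of an equivariant sheaf are spanned by semi-invariant sections. By d\'evissage, the Grothendieck group of equivariant coherent sheaves on $W$ is generated by character twists of classes $Rf_*\OO_Z$. Here $Z$ is an equivariant resolution of an invariant reduced subscheme of pure dimension. So $v_\ell(\chi(\OO_Z))\leq R$ for one such $Z$.

By~\cite[Prop.~8]{KZ}, a point of $Z$ is fixed by a subgroup of index $\ell^i$ with $i\leq v_\ell(\chi(\OO_Z))+\dim Z/(\ell-1)\leq2R$. This subgroup acts faithfully on a tangent space of $W$, so it has rank at most $R$.

(3) Let $\ell^b$ be the least degree of an irreducible representation in which $\sigma$ acts nontrivially. In any virtual representation of $P$, the eigenspaces of $\sigma$ for eigenvalues $\zeta\neq1$ have dimension divisible by $\ell^b$. In particular, $\chi(W,\xi)$ is congruent modulo $\ell^b$ to the trace of $\sigma$ on it.

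Let $T$ be a $P$-orbit of components of $W^\sigma$, and let $\mathcal G$ be an equivariant bundle on $T$ on which $\sigma$ acts by a scalar. Choose a nonzero eigenbundle $\mathcal N$ of the normal bundle. The polynomial $f(i)=\chi(\PP(\mathcal N),\mathcal G(i))$ has degree less than $R$. Since $\sigma$ acts nontrivially on $\OO(1)$, there is $i_0$ with $f(i_0+\ell y)\in\ell^b\ZZ$ for all $y\in\ZZ$. Expand in the binomial coefficients $\binom yj$ and set $y=-i_0/\ell$. This gives
$$
v_\ell(\chi(T,\mathcal G))=v_\ell(f(0))\geq b-2R.
$$

By the holomorphic Lefschetz formula~\cite{AS}, the trace of $\sigma$ equals
$$
\sum_T\chi\Bigl(T,\ \Bigl(\sum_\zeta\zeta\,\xi_\zeta\Bigr)\prod_i(1-\zeta_ix_i)^{-1}\Bigr).
$$
Here the $\xi_\zeta$ are the eigenparts of $\xi|_T$, and the $x_i$ are the formal line bundle roots of the conormal bundle, with eigenvalues $\zeta_i\neq1$. Expand
$$
(1-\zeta x)^{-1}=\sum_{j\geq0}\zeta^j(x-1)^j(1-\zeta)^{-j-1}.
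$$
Terms of total degree greater than $\dim T$ in the $x_i-1$ vanish. So the trace is a combination of numbers $\chi(T,\mathcal G)$ with coefficients of valuation at least $-R$. We conclude that $R\geq v_\ell(\chi(W,\xi))\geq b-3R$.
\end{proof}

\begin{lemma}
\label{le:quadratic}
Let $P$ be $R$-tame and $A=A_2/A_1$ abelian, with $A_1,A_2$ normal in $P$. Let $Q$ be a subgroup of the image of $P$ in $\Aut(A)$ that acts trivially on $[A,Q]$. Then $A\rtimes Q$ has a characteristic abelian subgroup of index at most $\ell^{64R}$.
\end{lemma}

\begin{proof}
The group $Q$ is abelian. So the character degrees of $A\rtimes Q$ are the sizes of the $Q$-orbits of characters $\psi$ of $A$. Put $B=[A,Q]$ and $B_0=B\cap\ker\psi$. The stabilizer of $\psi$ is $\{g:[A,g]\subseteq B_0\}$, which depends only on $B_0$. We may assume $B_0\neq B$.

Let $P^*$ be the preimage of $Q$ in $P/A_1$. Then $B/B_0$ is cyclic and central in the $2R$-tame group $P^*/B_0$. By Lemma~\ref{le:tame}~(3), it acts faithfully in an irreducible representation of degree at most $\ell^{8R}$. A character of $A$ occurring in this representation has the same stabilizer as $\psi$. So all character degrees of $A\rtimes Q$ are at most $\ell^{8R}$.

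An $\ell$-group with character degrees at most $b$ has an abelian subgroup of index at most $b^4$, by Isaacs and Passman~\cite[Thm.~12.26]{Is}. By Chermak and Delgado~\cite{CD}, it then has a characteristic one of index at most $b^8$.
\end{proof}

Newman~\cite{Ne} proved that a solvable irreducible linear group of degree $a$, over any field, has derived length at most $5\log_9a+c_0$, with $c_0$ absolute. This extends to automorphism groups of $\ell$-groups.

\begin{lemma}
\label{le:newman}
If a solvable group $G$ acts faithfully on an $\ell$-group $S$ of order at most $\ell^R$, where $R\geq1$ is real, then $\dl(G)\leq5\log_9R+c_0+3$.
\end{lemma}

\begin{proof}
Take a maximal series of $G$-invariant normal subgroups of $S$. Its factors are irreducible $G$-modules. Keep the factors at which the order passes $\ell^{R/4}$, $\ell^{R/2}$ and $\ell^{3R/4}$, and merge the others. We get a series with at most seven factors, each irreducible or of order at most $\ell^{R/4}$.

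Since $5\log_94>3$, induction and Newman's theorem show that $G$ induces on each factor a group of derived length at most $5\log_9R+c_0$. The subgroup acting trivially on all factors is nilpotent of class at most six, by Kaloujnine's theorem. So its derived length is at most three.
\end{proof}

\begin{proposition}
\label{prop:dl}
Let $G$ be a finite solvable group and $R\geq2$. Suppose that all elementary abelian subquotients of $G$ have rank at most $R$, and that $O_\ell(G)$ is $(R,6)$-tame in $G$ for every $\ell$. Then $\dl(G)\leq5\log_9(R\log R)+C$, with $C$ absolute.
\end{proposition}

\begin{proof}
Put $R'=64R\lceil\log_2(256R+1)\rceil+R$. Call a quotient of two normal subgroups of $G$ \emph{small} if it is an $\ell$-group of order at most $\ell^{R'}$ for some $\ell$. Let $D$ be the term of index $\lceil5\log_9R'+c_0+3\rceil$ in the derived series of $G$. By Lemma~\ref{le:newman}, $D$ centralizes all small quotients. These include the chief factors, so $D$ is nilpotent.

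Each Sylow subgroup of $D$ is thus $(R,6)$-tame in $G$. Let $P$ be one of its tame factors. We show $\dl(P)\leq4$, which gives $\dl(D)\leq24$ and proves the proposition.

\emph{Step 1: $P''$ centralizes every abelian quotient $A$ of two $G$-invariant subgroups of $P$.}

We write $A$ additively. For each $G$-invariant $B\subseteq A$, the quotient $B/\ell^2B$ is small, so $(g-1)B\subseteq\ell^2B$ for $g\in P$. For an endomorphism $T$ of such a $B$, let $o(T)$ be the least $a\geq0$ with $\ell^aT=0$. Composing $T$ with $g-1$ on either side kills it or lowers $o(T)$ by at least two. On the left, this is seen by applying the inclusion above to the $\ell^a$-torsion of $B$. From $g^\ell-h^\ell=\sum_ig^i(g-h)h^{\ell-1-i}$ we obtain
\begin{equation}
\label{eq:mink}
o(g^\ell-h^\ell)=\max\{o(g-h)-1,\,0\}\qquad\text{for }g,h\in P .
\end{equation}

Suppose that $P_0\subseteq P$ and $A_0\subseteq A$ are $G$-invariant, with $\ell^e[A_0,P_0]=0$. Put $j=\lceil e/2\rceil$. Let $Q$ be the group of automorphisms of $A_0$ induced by $P_0$ that are trivial on both $\ell^jA_0$ and $A_0/\ell^jA_0$. By~\eqref{eq:mink} and the binomial theorem, $Q$ contains the $\ell^j$-th power of every element of $P_0$.

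Lemma~\ref{le:quadratic} provides $G$-invariant subgroups $A_1\subseteq A_0$ and $Q_1\subseteq Q$ of index at most $\ell^{64R}$ with $[A_1,Q_1]=0$. So the $\ell^j$-th powers induce at most $\ell^{64R}$ different automorphisms of $A_1$. By~\eqref{eq:mink}, we have $g^{\ell^j}=h^{\ell^j}$ on $A_1$ if and only if $g=h$ on $\ell^jA_1$. Hence the centralizer $P_1$ of $\ell^jA_1$ in $P_0$ has index at most $\ell^{64R}$, and $\ell^j[A_1,P_1]=0$. We have replaced $e$ by $\lceil e/2\rceil$.

Start with $(P_0,A_0)=(P,A)$ and $e$ minimal. By~\eqref{eq:mink}, some $u\in Q$ has $o(u-1)=\lfloor e/2\rfloor$. Its $\ell^{64R}$-th power is trivial on $\ell^{64R}A$, so $e\leq256R+1$. After at most $\lceil\log_2(256R+1)\rceil$ repetitions we have $e\leq1$, and we multiply the last subgroup of $A$ by $\ell$. We obtain $G$-invariant subgroups $P_*$ and $A_*$ with $[A_*,P_*]=0$, such that $P/P_*$ and $A/A_*$ are small. Thus $P'\subseteq P_*$, and $P'$ acts trivially on $A_*$ and on $A/A_*$. So it induces an abelian group on $A$.

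\emph{Step 2.} Let $S$ be a maximal $G$-invariant metabelian subgroup of $P$. It contains its centralizer. Otherwise there would be a $G$-invariant $B$ with $Z(S)\subsetneq B\subseteq C_P(S)$ and $B/Z(S)$ abelian, and $BS$ would be metabelian and larger.

By Step~1, $P''$ centralizes $S'$ and $S/S'$. So $P'''$ centralizes $S$, hence lies in $Z(S)$ and is abelian.
\end{proof}

\section{Finite groups of birational selfmaps}
\label{sec:groups}

The aim of this section is Theorem~\ref{thm:groups}. Its main case is settled by the following proposition.

\begin{proposition}
\label{prop:fibration}
There are integers $R_0(n)=O(n\log^2(2n))$ with the following property. Let $Y$ be a variety of dimension $n\geq1$ that is neither uniruled nor of general type, and let $G\subseteq\Bir(Y)$ be finite. Let $R\geq R_0(n)$ be an integer such that all chief factors of $G$ that are $\ell$-groups have order at most $\ell^R$. Then $Y$ has a $G$-equivariant fibration with leaves of positive dimension and kernel $H$, such that $O_\ell(H)$ is $(3R,3)$-tame in $G$.
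\end{proposition}

\begin{proof}
Put $\beta=12n^3$. Choose $R_0(n)$ so that $2^{R/(2+\log_2R)}\geq\beta^{102n}$ for all $R\geq R_0(n)$, and put $\Theta=\ell^{2R}\beta^n$.

Consider the $G$-equivariant fibrations whose leaves $V$ have positive dimension and satisfy $\vol(K_V)\leq\Theta$. The map to a point is one of them. Choose one with $d=\dim V$ minimal, and let $H$ be its kernel. We may assume that it is a morphism on a smooth projective $G$-model of $Y$. Fix a $G$-invariant ample divisor $D$ on this model.

The leaf $V$ is not uniruled. If it is of general type, put $\delta=0$. Otherwise choose a rational $\delta>0$ with $\vol(K_V+\delta D)\leq1$. By~\cite{BCHM}, $K_V+\delta D$ has an ample model. Its ample class defines an adjoint polarization $L$ on a smooth $H$-model of $V$, which we again call $V$. This construction is compatible with the actions of $G$ and $\Aut(\CC/k)$ on the set of leaves.

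\emph{Case 1: $\eps(L)>n+1$.} Then $\delta=0$. We may assume that $K_V=L+E$, where $E\geq0$ has simple normal crossing support. The line bundle $M=2K_V-\lfloor E\rfloor=K_V+\lceil L\rceil$ is $H$-equivariant. By Kawamata--Viehweg vanishing, $\chi(M)=h^0(M)$, and $M$ separates $1$-jets at a generic point. So $|M|$ maps $V$ generically finitely onto a nondegenerate variety, whose degree is at least $h^0(M)-d$. Hence
$$
0<\chi(M)\leq d+\vol(2K_V)\leq n+2^n\Theta\leq\ell^{3R},
$$
and $O_\ell(H)$ is $3R$-tame.

\emph{Case 2: $\eps(L)\leq n+1$.} We claim that every normal subgroup $N$ of $G$ with $N\subseteq H$ and $|N|\leq\ell^{2R}$ satisfies
\begin{equation}
\label{eq:iso}
\gamma_N(L)\leq\beta\,\eps_N(L).
\end{equation}
Choose a rational $s$ with $\eps_N(L)<s\leq2\eps_N(L)$. Let $\cS$ consist of the pairs $(Z,x)$ such that $x$ is generic both in $Y$ and in $Z$, the subvariety $Z$ has positive dimension and lies in a leaf, and
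$$
\gamma_{N_Z}(K_Z+L/s)\leq3n(n+1).
$$
This set is $G$-invariant, and it is nonempty by Lemma~\ref{le:small}. It generates a $G$-equivariant fibration whose leaves $F\subseteq V$ have positive dimension.

Each such $Z\subseteq F$ contains a generic point, so it is the generic member of a family covering $F$. Thus $K_Z-K_F|_Z$ is linearly equivalent to an effective divisor. An $N_F$-invariant section of $q(K_F+L/s)$ with multiplicity greater than $3n(n+1)q$ at $x$ must therefore vanish on $Z$. Lemma~\ref{le:chains}~(2) gives
$$
\gamma_{N_F}(K_F+L/s)\leq3n^2(n+1)\leq\beta/2 .
$$
By~\eqref{eq:vol}, $\vol(K_F)\leq|N|\beta^n\leq\Theta$. So $F=V$ by minimality. Since $K_V$ is pseudoeffective and $L$ is big, we get $\gamma_N(L)\leq s\beta/2$. This proves~\eqref{eq:iso}.

If $|O_\ell(H)|\leq\ell^R$, we are done. Otherwise a chief series of $G$ provides a normal subgroup $N\subseteq O_\ell(H)$ of $G$ with $\ell^R<|N|\leq\ell^{2R}$. Its derived length is at most $2+\log_2R$. So two consecutive terms $N_1\supseteq N_2$ of its derived series satisfy $|N_1/N_2|\geq\beta^{102d}$. By~\eqref{eq:vol} and~\eqref{eq:iso},
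$$
|N_1/N_2|\leq\Bigl(\frac{\gamma_{N_2}(L)}{\eps_{N_1}(L)}\Bigr)^d\leq\Bigl(\frac{\beta^2\,\eps_{N_2}(L)}{\gamma_{N_1}(L)}\Bigr)^d .
$$
Thus Proposition~\ref{prop:chunk} applies, and $U=V/N_2$ has a nonconstant family of birational selfmaps.

If $U$ is uniruled, consider its MRC fibration. If not, then by Hanamura~\cite{Ha} it has a smooth model on which $\Aut^0$ is an abelian variety, and the general members of any irreducible family of birational selfmaps lie in one coset of $\Aut^0$. In this case consider the fibration by the orbits of $\Aut^0$. Either fibration has leaves of positive dimension and is intrinsic to the function field of $U$.

By Lemma~\ref{le:chains}, the components of the preimages of these leaves, for all $V$, form a $G$-equivariant fibration of $Y$. Let $H_1\subseteq H$ be its kernel. The group $N_2\cap H_1$ has order at most $\ell^{2R}$. The quotient of $O_\ell(H_1)$ by it acts faithfully on a rationally connected or an abelian variety of dimension at most $n$.

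In the first case this quotient is $n$-tame, because $\chi(\OO)=1$. In the second case its translations form a $G$-invariant subgroup, which embeds into $\GL_{2n}(\CC)$, and the quotient by the translations embeds into $\GL_n(\CC)$. So the new fibration has the required property.
\end{proof}

\begin{theorem}
\label{thm:structure}
Let $W$, $n$ and $G$ be as in Theorem~\ref{thm:groups}. Then for every $\ell$, the group $O_\ell(G)$ is $(R,6)$-tame in $G$, where $R=O(n\log^2n)$.
\end{theorem}

\begin{proof}
\emph{Step 1: irreducible factors.} Let $Y$ be an abelian, irreducible symplectic or irreducible Calabi-Yau variety of dimension $d$, in the possibly singular sense of~\cite{GKP}. For finite $G\subseteq\Bir(Y)$, we show that $O_\ell(G)$ is $(216R_0(d),4)$-tame in $G$. Abelian varieties were treated at the end of the last proof. In the symplectic case we use $\chi(\OO_Y)=d/2+1$.

In the Calabi-Yau case, a resolution of $Y$ has no holomorphic $i$-forms for $0<i<d$. So a smooth model of the base of any fibration with leaves of positive dimension has $\chi(\OO)=1$. Thus, in the situation of Proposition~\ref{prop:fibration}, the group $O_\ell(G)$ is $(3R,4)$-tame in $G$.

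Apply this first to a Sylow $\ell$-subgroup of $G$, with $R=R_0(d)$. This is allowed, as its chief factors have order $\ell$. By Lemma~\ref{le:tame}, all elementary abelian $\ell$-subquotients of $G$ then have rank at most $72R_0(d)$. Now apply it to $G$, with $R=72R_0(d)$.

\emph{Step 2: products.} Let $G$ act birationally on a product $Y_0\times\dots\times Y_r$ of such varieties, of total dimension at most $n$, and suppose that it permutes the projections. Let $P\subseteq O_\ell(G)$ be the subgroup preserving each projection. The quotient $O_\ell(G)/P$ embeds into $\GL_n(\CC)$.

For one index $i$ in each $G$-orbit, apply Step~1 to the group induced on $Y_i$ by the stabilizer of $i$. Pull the resulting series back to $P$, and transport it to the other indices of the orbit by conjugation. Intersecting over all indices gives a series of normal subgroups of $G$, whose four factors embed into products of the tame factors from Step~1. So $O_\ell(G)$ is $(O(n\log^2n),5)$-tame in $G$.

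\emph{Step 3: numerical Kodaira dimension zero.} Such a variety has a terminal model $Z$ with $K_Z\sim_\QQ0$, by~\cite{Dr,Go}. The group $G$ acts on $Z$ by isomorphisms in codimension one. Hence the maximal extension of $\CC(Z)$ unramified over $Z_\reg$ is Galois over $\CC(Z)^G$. Let $\Gamma$ be its group.

By~\cite[Thm.~1.5]{HP}, $Z$ has a quasi-\'etale cover $Y_0\times\dots\times Y_r$, with $Y_0$ abelian and the other factors irreducible Calabi-Yau or symplectic. It corresponds to an open subgroup $\Pi_0\times\dots\times\Pi_r$ of $\Gamma$, where $\Pi_i$ is the \'etale fundamental group of $(Y_i)_\reg$. Choose an open normal subgroup $\Lambda$ of $\Gamma$ inside it. Put $\Lambda_i=\Lambda\cap\Pi_i$ and $\Lambda'=\prod\Lambda_i$. The cover $Z_{\Lambda'}$ is again a product of the same kind.

The tangent sheaves of its nonabelian factors are stable~\cite[Prop.~8.20]{GKP}, and neither they nor their duals have sections. It follows that the tangent sheaf $\bigoplus\mathcal T_i$ of $Z_\Lambda$ has endomorphism algebra $\mathrm{Mat}_{\dim Y_0}(\CC)\times\CC^r$. The $\mathcal T_i$ are the images of its primitive central idempotents, so $\Gamma$ permutes them.

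Now $\Lambda_i$ is the image in $\Lambda$ of the fundamental group of a general leaf of $\mathcal T_i$, taken in any smooth open subset with complement of codimension at least two. So $\Gamma$ permutes the $\Lambda_i$, and $\Lambda'$ is normal. The finite group $\widetilde G=\Gamma/\Lambda'$ surjects onto $G$ and acts on $Z_{\Lambda'}$ as in Step~2.

Let $P$ be a Sylow $\ell$-subgroup of the preimage of $O_\ell(G)$ in $\widetilde G$. By the Frattini argument, its normalizer surjects onto $G$. Apply Step~2 to this normalizer and use Lemma~\ref{le:tame}~(1). We find that $O_\ell(G)$ is $(O(n\log^2n),5)$-tame in $G$.

\emph{Step 4.} In general, the MRC fibration of $W$ is $G$-equivariant, and Step~3 applies to its base. Its kernel acts faithfully on a rationally connected leaf, where $\chi(\OO)=1$. This gives the sixth factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Apply Theorem~\ref{thm:structure} to the Sylow subgroups of $G$. Together with Lemma~\ref{le:tame}~(1) and~(2), this bounds the ranks. Then apply it to $G$ itself, and use Proposition~\ref{prop:dl} with $R\log R=O(n\log^3n)$.
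\end{proof}

It remains to check the hypothesis of Theorem~\ref{thm:groups} in our setting. The following is a standard consequence of generic semipositivity.

\begin{lemma}
\label{le:cy}
Let $X$ be of Calabi-Yau type or a log canonical quasicone, and let $X\dashrightarrow W$ be dominant. Then the MRC quotient of $W$ has numerical Kodaira dimension zero.
\end{lemma}

\begin{proof}
First let $X$ be a quasicone. The complement of the vertex is a Seifert $\CC^*$-bundle over a projective variety $S$, with an ample $\QQ$-divisor $D$. The invariant boundary and the multiple fibres define a log canonical pair $(S,\Delta_S)$ with $K_S+\Delta_S\sim_\QQ-aD$. Here $a\geq0$ is the log discrepancy of the divisor given by the grading, see~\cite[Sec.~3.1, 9.3]{Ko13}. So $S$ is of Calabi-Yau type. As $X$ is birational to $S\times\PP^1$, we may assume that $X$ is of Calabi-Yau type.

Let $Z$ be a smooth projective model of the MRC quotient. It is not uniruled, so $K_Z$ is pseudoeffective. Take a log resolution $X'$ of $(X,\Delta)$ with a morphism $\varphi\colon X'\to Z$. Let $\Delta'$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. Then $K_{X'}+\Delta'\sim_\QQ E$, with $E$ effective and exceptional.

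By~\cite[Thm.~1.3]{CP}, quotients of the orbifold cotangent bundle of $(X',\Delta')$ have nonnegative degree on movable classes. Apply this to the quotient by the saturation of $\varphi^*\Omega_Z$. We find that $E-\varphi^*K_Z$ is pseudoeffective. Hence $0\leq\kappa_\sigma(K_Z)\leq\kappa_\sigma(E)=0$ by~\cite[Prop.~V.2.7]{Na}.
\end{proof}

\section{Iteration of Cox rings}
\label{sec:ICR}

We recall the passage to finite covers from~\cite{Br}. Let $X$ be an $\MDS$ that is projective or a quasicone. Dividing its characteristic space by the identity component of the characteristic quasitorus gives a quasi-\'etale abelian cover $\fX_1\to X$ of degree $|\Cl(X)_{\rm tors}|$. By~\cite[Le.~1]{Br}, $X^{(1)}$ is an $\MDS$ if and only if $\fX_1$ is one, and then the two have the same Cox ring.

Repeating this gives a tower $X=\fX_0\leftarrow\fX_1\leftarrow\fX_2\leftarrow\cdots$. Here $X^{(i)}$ is an $\MDS$ if and only if $\fX_i$ is one, and then $X^{(i+1)}$ is the spectrum of the Cox ring of $\fX_i$.

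A torus action on $X$ lifts to each $\fX_i$ after an isogeny, and the lift commutes with deck transformations. In particular, each $\fX_i$ is projective or a quasicone, and has only constant units. Kummer theory then gives $H^1((\fX_i)_\reg,\mu_r)=\Cl(\fX_i)[r]$ for all $r$. So $\fX_{i+1}$ is the maximal abelian quasi-\'etale cover of $\fX_i$. In other words, $\fX_i$ belongs to the $i$-th derived subgroup of $\pi_1(X_\reg)$, as in~\cite{BM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\len(X)\geq m+1$. Then $X^{(0)},\dots,X^{(m)}$ are nonfactorial $\MDS$. A torsion free class group gives a factorial Cox ring, so $\Cl(\fX_i)$ has torsion for all $i<m$. Thus $\fX_m\to X$ is Galois, with a finite solvable group $G$ of derived length $m$. As it is quasi-\'etale, $\fX_m$ is again of Calabi-Yau type or a log canonical quasicone.

Let a torus act on $X$ with complexity $c$. We allow the trivial torus, for which $c=n$. Let $W$ be the rational quotient of $\fX_m$ by the lifted torus. It has dimension $c$, and $G$ acts on it birationally. The kernel of this action acts on general torus orbits by translations, so it is abelian.

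By Lemma~\ref{le:cy}, Theorem~\ref{thm:groups} applies to the image of $G$ in $\Bir(W)$, which has derived length at least $m-1$. This bounds $m$ as asserted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $j=\lfloor\log_9(n+2)\rfloor$. The $j$-fold iterated wreath product of $\mathrm{AGL}_2(\mathbb F_3)$ is a solvable permutation group of degree $9^j$ and derived length $5j$, see~\cite{Di}. Let $G$ be its commutator subgroup. It acts on the Fermat hypersurface $Y\subseteq\PP^{n+1}$ of degree $n+2$ by permuting coordinates.

The group $G$ contains no transposition, and $Y$ contains no linear subspace of dimension $n-1$. So the action is free in codimension one. Hence $X=Y/G$ is klt with $K_X\sim_\QQ0$. Since $Y$ is simply connected, $\pi_1(X_\reg)=G$.

As $\Cl(Y)=\ZZ$, the variety $Y$ is an $\MDS$, and so are its finite quotients~\cite{Ok}. Therefore $\fX_i=Y/G^{(i)}$ for all $i$, and the iteration ends with a factorial $X^{(m)}$.

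This variety has only constant units, so it has no nontrivial abelian quasi-\'etale cover. In codimension one it is a torus bundle over $\fX_m$, so $\fX_m$ has no such cover either. Thus $G^{(m)}=1$, and $m\geq5j-1\geq5\log_9n-6$.
\end{proof}

\begin{example}
\label{ex:kummer}
Let $A$ be an abelian surface of Picard number one and $X=A/\pm1$. Then $X$ is klt with $K_X\sim0$. It is $\QQ$-factorial with finitely generated class group of rank one, hence an $\MDS$. The cover $\fX_1$ dominates $A$, so its class group is not finitely generated. Thus $X$ has non-$\MDS$ master Cox ring.
\end{example}

\section*{Questions}

Theorems~\ref{thm:main} and~\ref{thm:sharp} leave a gap of order $\log\log n$.

\begin{question}
Is $\len(X)\leq5\log_9n+O(1)$ in the situation of Theorem~\ref{thm:main}?
\end{question}

Our estimate loses three factors $\log n$ inside the logarithm. Two are group-theoretic. They come from the derived series in Proposition~\ref{prop:fibration} and from the halving in Proposition~\ref{prop:dl}. The third arises because Seshadri constants determine volumes only up to a factor $n^{O(n)}$. Removing it seems to require a bound linear in $n$ for the ranks of groups acting on Calabi-Yau varieties of odd dimension.

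For quasicones, the grading was used to reach a projective variety in Lemma~\ref{le:cy}. The local theory of~\cite{BM} needs no grading in the klt case.

\begin{question}
For which log canonical singularities without a good $\CC^*$-action is the iteration of local Cox rings finite?
\end{question}

\end{document}
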